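\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks[4]

\begin{document}
\title{\textbf{Non-topological solutions of a skew-symmetric Chern--Simons system in the full range of fluxes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the skew-symmetric Chern--Simons system in the plane, with $N_1$ and $N_2$ vortex points and prescribed decay
$$u_i(x)=-2\beta_i\ln|x|+O(1),\qquad \beta_i>1 .$$
We prove that it is solvable for every position of the vortex points if and only if
$$(\beta_1-1)(\beta_2-1)>(N_1+1)(N_2+1).$$
This removes all the exceptional curves from a theorem of G.~Huang and C.-S.~Lin. As a special case, the Chern--Simons--Higgs equation with $N$ arbitrary vortex points has a non-topological solution of every flux greater than $8\pi(N+1)$, including the values left open by Choe, Kim and Lin.
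\par{\bf Mathematics Subject Classification.} 35J47, 35J61, 35B44, 47H11.
\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{sys}
\begin{cases}
\Delta u_1+\lambda e^{u_2}(1-e^{u_1})=4\pi\sum_{s=1}^{N_1}\delta_{p_{1s}},\\[2pt]
\Delta u_2+\lambda e^{u_1}(1-e^{u_2})=4\pi\sum_{s=1}^{N_2}\delta_{p_{2s}},
\end{cases}\quad\text{in }\R^2 ,
\end{equation}
where $\lambda>0$ and the vortex points $p_{is}$ need not be distinct. It describes the self-dual states of the $[U(1)]^2$ Chern--Simons model with two Higgs fields and purely mutual interaction \cite{Dz,KLKLM}. Solutions tending to $0$ at infinity are called topological. Lin--Ponce--Yang \cite{LPY} showed that they exist for all vortex configurations. We look for non-topological solutions with
\begin{equation}\label{decay}
u_i(x)=-2\beta_i\ln|x|+O(1)\quad\text{as }|x|\to\infty,\qquad \beta_i>1,\quad i=1,2 .
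\end{equation}
Prescribing $\beta=(\beta_1,\beta_2)$ amounts to prescribing the two magnetic fluxes $4\pi(\beta_i+N_i)$.

The problem was first studied for the Chern--Simons--Higgs equation
\begin{equation}\label{scalar}
\Delta u+\lambda e^u(1-e^u)=4\pi\sum_{s=1}^N\delta_{p_s},\qquad u(x)=-2\beta\ln|x|+O(1)\ \text{ as }|x|\to\infty .
\end{equation}
Spruck--Yang \cite{SY} found radial solutions, which satisfy $\beta>N+2$, and Chan--Fu--Lin \cite{CFL} showed that every such $\beta$ occurs when the vortex points coincide. For general points, Chae--Imanuvilov \cite{CI} obtained solutions with $\beta$ near $N+2$. The best result for general points is due to Choe--Kim--Lin.

\smallskip\noindent
{\bf Theorem A} \cite{CKL}. {\it Problem \eqref{scalar} is solvable for arbitrary $p_1,\dots,p_N$ if $\beta>N+2$ and $\beta\ne N\frac{k+1}{k-1}$ for $k=2,\dots,N$.}
\smallskip

Radial solutions of \eqref{sys} were studied in \cite{CCL,HYL}. G.~Huang and Lin then extended Theorem A to the system. Put
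$$\Theta(\beta)=\frac{N_1}{\beta_1+N_1}+\frac{N_2}{\beta_2+N_2}.$$

\noindent
{\bf Theorem B} \cite{HL}. {\it Problem \eqref{sys}, \eqref{decay} is solvable for arbitrary vortex points if
\begin{equation}\label{range}
(\beta_1-1)(\beta_2-1)>(N_1+1)(N_2+1)
\end{equation}
and
\begin{equation}\label{nonres}
\Theta(\beta)\neq\frac{k-1}{k}\qquad\text{for }k=2,\dots,\max(N_1,N_2).
\end{equation}}

At the excluded parameters a sequence of solutions may split into $k$ bubbles which escape to infinity, and the a priori estimates of \cite{CKL,HL} do not apply. Existence at the excluded values of Theorem A is recorded as an open problem by Kuo--Lee--Lin \cite[Introduction]{KLL}. We know of no later solution, for the equation or for the system. Our main result is that no exclusion is needed.

\begin{theorem}\label{main}
Let $N_1,N_2\ge0$ be integers and let $\beta_1,\beta_2>1$. Problem \eqref{sys}, \eqref{decay} has a solution for every choice of the vortex points if and only if \eqref{range} holds.
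\end{theorem}

\begin{theorem}\label{mainscalar}
Problem \eqref{scalar} has a solution for all $p_1,\dots,p_N\in\R^2$ and all $\beta>N+2$.
\end{theorem}

The ``only if'' part of Theorem \ref{main} is the known Pohozaev obstruction for coinciding vortex points. The new part is existence when $\Theta(\beta^*)=\frac{k-1}k$, which we prove without an a priori estimate at $\beta^*$.

Suppose that there is no solution at $\beta^*$. Then for $\beta$ near $\beta^*$ every solution consists of $k$ bubbles near the vertices of a large regular polygon. Such a polygon is determined by one vertex $\zeta\in\C$, and we reduce the system to an equation $V_\beta(\zeta)=0$ outside a disc. The leading term of $V_{\beta^*}$ vanishes, and we do not compute the next one. We use only that $V_{\beta^*}$ is a gradient of size $o(1/|\zeta|)$. By Bendixson's index formula its winding number $w$ is then at least $1$. We show that the Leray--Schauder degree at nearby $\beta$ off the curve equals $(w-1)/k\ge0$. By \cite{HL} this degree is $-1$, a contradiction.

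Several ingredients have precedents. Counting the contribution of bubbling solutions to a degree goes back to work on mean field equations, notably Chen--Lin \cite{ChenLin}. Section 3 is a version, with varying $\beta$, of the bubbling analysis of \cite{CKL,HL}. Bubbling solutions on a torus were constructed by reduction methods in \cite{LY} and, for the system, in \cite{HHL}. Regular polygons of bubbles are known from non-simple blow-up \cite{KuoLin}. Lee--Zhang \cite{LZ} recently constructed polygonal clusters for the scalar equation on closed surfaces with a small coupling parameter. They use a variational reduction and the non-degeneracy of the polygon, and they determine its size and angle from higher order terms under geometric hypotheses.

Section 2 treats the bubble and its linearization, and Section 3 the loss of compactness. In Section 4 we write the degree of \cite{HL} in an integral form. The field $V_\beta$ is constructed in Section 5, and the theorems are proved in Section 6.

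\medskip\noindent{\bf Notation.} After a dilation we may take $\lambda=1$. We identify $\R^2$ with $\C$, write $i'=3-i$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and set
$$F_i(u)=e^{u_{i'}}(1-e^{u_i}),\qquad W(u)=e^{u_1}+e^{u_2}-e^{u_1+u_2},\qquad f_i(x)=2\sum_s\ln|x-p_{is}| ,$$
so that $F_i=\partial W/\partial u_{i'}$. Let $N=(N_1,N_2)$, $\mu=\mu(\beta)=2(\beta+N)$, and, componentwise,
$$m(\rho)=\frac1{2\pi}\int_{\R^2}\rho,\qquad \Gamma\rho(x)=-\frac1{2\pi}\int_{\R^2}\ln|x-y|\,\rho(y)\,dy .$$
A solution of \eqref{sys}, \eqref{decay} has $u_i<0$ by the maximum principle, so $0\le F_i(u)\le1$. By Liouville's theorem,
\begin{equation}\label{rep}
u=f+b+\Gamma F(u)\quad\text{for some }b\in\R^2,\qquad m(F(u))=\mu .
\end{equation}

\section{Solutions without vortex points}

In this section $a_1,a_2>2$ and $(a_1-2)(a_2-2)>4$. H.-Y.~Huang and Lin \cite{HYL} proved that
\begin{equation}\label{bubble}
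-\Delta U=F(U)\ \text{ in }\R^2,\qquad U_i=-a_i\ln|x|+O(1)\ \text{ at infinity},
\end{equation}
has exactly one radial solution. We denote it by $U^a$. Its components are strictly decreasing in $|x|$.

\begin{lemma}\label{sym}
Every solution $U$ of \eqref{bubble} is a translate of $U^a$.
\end{lemma}

\begin{proof}
We use moving planes, as in \cite{ChenLi}. Let $U^t$ be the reflection of $U$ in the line $x_1=t$, and let $d=\sum_i(U_i-U_i^t)^+$ on $\{x_1>t\}$. This function vanishes on the line, and by \eqref{rep} it tends to $0$ at infinity. Since $F_i$ decreases in $U_i$ and increases in $U_{i'}$, Kato's inequality gives $-\Delta d\le(e^{U_1}+e^{U_2})d$.

Suppose that $t\ge-L$ and that $d=0$ on $B_L$. For $|y|\ge L$ the Green function of the half-plane is at most $\frac1{2\pi}\ln(1+4|y|/|x-y|)$. Summing over dyadic annuli gives
$$\|d\|_\infty\le CL^{2-\min a_i}\|d\|_\infty ,$$
so $d\equiv0$ if $L$ is large. In particular $d\equiv 0$ for large $t$.

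Let $t_0$ be the least number such that $d\equiv0$ for all $t\ge t_0$. It is finite because $U_i\to-\infty$. By the strong maximum principle and Hopf's lemma, either $U^{t_0}\equiv U$, or both $U_i^{t_0}-U_i$ are positive in the half-plane with non-zero normal derivative on its boundary. In the second case $d=0$ on any fixed disc for $t$ near $t_0$. Then $d\equiv0$ for these $t$, against the choice of $t_0$.

So in every direction $U$ has a line of symmetry, away from which it is strictly decreasing. All these lines contain the maximum point of $U_1$, and $U$ is radial about that point.
\end{proof}

Non-degeneracy among radial functions is the basis of the uniqueness proof in \cite{HYL}. We give a full proof of the statement that we need. The use of the integrals of $e^{U_i}\phi_i$ and of a linearized Pohozaev identity is in the spirit of \cite{LinZhang}.

\begin{lemma}\label{nondeg}
Let $U=U^a$. Every bounded solution of $-\Delta\phi=DF(U)\phi$ is a linear combination of $\partial_1U$ and $\partial_2U$.
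\end{lemma}

\begin{proof}
Let $t=\ln r$ and let dots denote $t$-derivatives. The functions
$$Q_i=r^2e^{U_i},\qquad E=r^2e^{U_1+U_2},\qquad G_i=Q_{i'}-E,\qquad n_i=-\dot U_i$$
are positive, and $\dot n_i=G_i$. The first three decay exponentially as $t\to\pm\infty$. A Fourier coefficient of order $\nu\geq0$, again called $\phi$, is bounded and solves
\begin{equation}\label{mode}
\ddot\phi_i=(\nu^2+E)\phi_i-G_i\phi_{i'} .
\end{equation}
For $\nu=1$ there is the positive solution $\psi=-dU/dr$, which is of order $r$ at $0$ and of order $1/r$ at infinity.

{\it Step 1: $\nu\ge2$.} Variation of constants gives $\phi_i/\psi_i\to0$ at both ends. If $\phi\ne0$, we may assume that $M=\max_{i,t}|\phi_i|/\psi_i$ is attained at some $(i,t)$ with $\phi_i(t)>0$. There $M\psi_i-\phi_i$ has a minimum. By \eqref{mode} its second derivative is at most $(1-\nu^2)M\psi_i<0$, which is impossible.

{\it Step 2: $\nu=1$.} Subtracting a multiple of $\psi$ and changing sign if necessary, we arrange that $\phi=(cr,0)+o(r)$ at $0$ with $c\ge0$. The pair $(\phi_1,-\phi_2)$ solves a system with non-negative coefficients. Volterra iteration from $r=0$ shows that both its entries are non-negative. They are therefore convex in $t$. Being bounded they are constant, hence zero.

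{\it Step 3: $\nu=0$.} Suppose that $\phi\ne0$. At both ends $\dot\phi\to0$ and $\phi$ has a limit. If $\phi_1\phi_2$ had a limit $\le0$ at one end, Volterra iteration from that end would give $\phi=0$ as in Step 2. So both limits of $\phi_1\phi_2$ are positive, and we may assume that $\phi_1,\phi_2>0$ at $r=0$. Define
$$y_i=\frac1{Q_i}\int_{-\infty}^tQ_i\phi_i,\qquad S=\int_{-\infty}^tE\,(n_2y_1+n_1y_2).$$
Then $\phi_i=\dot y_i+(2-n_i)y_i$, and one integration of \eqref{mode} gives
\begin{equation}\label{phidot}
\dot\phi_i=E(y_1+y_2)-Q_{i'}y_{i'}+S .
\end{equation}
Consequently
\begin{gather}
Q_i^{-1}\tfrac{d}{dt}(Q_i\dot y_i)=G_i(y_i-y_{i'})+Ey_i+S,\label{yeq}\\
G_2\dot y_1+G_1\dot y_2=\dot S+(n_1+n_2-2)S.\label{first}
\end{gather}
To check \eqref{first}, note that both sides vanish at $-\infty$ and have the derivative
$$E(n_2\dot y_1+n_1\dot y_2+G_2y_1+G_1y_2)+(G_1+G_2)S .$$

Say that $(+)$ holds at $t$ if $y_i\ge y_{i'}$, $y_i>0$ and $\dot y_i>0$ for some $i$. Say that $(-)$ holds if this is true of $-y$. The functions $y_i$ and $S$ are real analytic in $r\in[0,\infty)$, so $S$ and $y_1-y_2$ change sign only at isolated points. For small $r>0$ we have $S>0$, and $(+)$ holds by \eqref{yeq}.

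Property $(+)$ persists as long as $S\ge0$. Indeed, $Q_i\dot y_i$ increases while $y_i\ge y_{i'}$, and if $y_{i'}$ overtakes $y_i$, it does so with $\dot y_{i'}\ge\dot y_i$. Suppose that $S$ reaches $0$ from above, with $(+)$ holding for the index $i$. There $\dot S\le0$. The definition of $S$ gives $y_{i'}<0$, and \eqref{first} gives $\dot y_{i'}<0$. Thus both $(+)$ and $(-)$ hold at this zero. The same statements are true with the signs reversed. By induction over the zeros of $S$,
\begin{equation}\label{signs}
\text{wherever $S\neq0$, one of $y_1,y_2$ has the sign of $S$.}
\end{equation}

Now let $t\to+\infty$. By \eqref{phidot}, $Q_iy_i\to S(\infty)$, and hence $G_{i'}\dot y_i\to(a_i-2)S(\infty)$. Then \eqref{first} forces $S(\infty)=0$, and l'H\^opital's rule gives $y_i\to\phi_i(\infty)/(2-a_i)$. For large $t$, therefore, $y_1$ and $y_2$ have a common sign, and $S=-\int_t^\infty\dot S$ has the opposite sign. This contradicts \eqref{signs}.
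\end{proof}

\section{Bubbling analysis}

For $b\in\R^2$ put $D(b)=b_1b_2-2(N_1+1)b_2-2(N_2+1)b_1$. Condition \eqref{range} says that $D(\mu)>0$. We shall also use the following implication:
\begin{equation}\label{Dfact}
b_1,b_2\ge0,\quad b\ne0,\quad D(b)\ge0\qquad\Longrightarrow\qquad b_i>2N_i+2,\quad i=1,2.
\end{equation}

\begin{lemma}\label{poho}
Let $u$ solve \eqref{sys}, \eqref{decay}, and let $\rho=F(u)$. For every smooth vector field $X$ with bounded derivative,
\begin{equation}\label{PX}
\int W(u)\operatorname{div}X=\frac1{2\pi}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\rho_1(x)\rho_2(y)-\sum_i\int\rho_{i'}\,X\cdot\nabla f_i .
\end{equation}
In particular,
\begin{equation}\label{Px}
\int e^{u_1+u_2}=\pi D(\mu)-\sum_{i,s}\int\frac{p_{is}\cdot(x-p_{is})}{|x-p_{is}|^2}\,\rho_{i'} .
\end{equation}
\end{lemma}

\begin{proof}
Integrate $\nabla W(u)=\rho_2\nabla u_1+\rho_1\nabla u_2$ against $X$ and insert \eqref{rep}. For \eqref{Px}, take $X=x$ and use $W(u)=\rho_1+\rho_2+e^{u_1+u_2}$.
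\end{proof}

For the rest of this section the vortex points are fixed, and $u=u^n$ is a sequence of solutions with exponents $\beta^n\to\beta$, where $\beta_i>1$ and \eqref{range} holds. We usually omit $n$, and we pass to subsequences freely. From $0\le\rho_i\le1$, \eqref{rep} and \eqref{Px} we get
\begin{equation}\label{basic}
|\nabla(u-f)|\le C,\qquad\int(e^{u_1}+e^{u_2})\le C .
\end{equation}
If $u\to-\infty$ locally uniformly, the last sum in \eqref{Px} tends to $0$.

\begin{lemma}\label{limits}
{\rm(a)} Either both components of $u-f$ tend to $-\infty$ locally uniformly, or $u-f\to u^\infty-f$ in $C^2_{loc}$, where $u^\infty$ solves \eqref{sys}, \eqref{decay} with some exponents $\beta_i'>1$.

{\rm(b)} Let $s\ge1$, $|z|/s\to\infty$ and $\tilde u=u(z+s\,\cdot)+2\ln s$. Suppose that $\max_i\tilde u_i(0)=0$ and that $\tilde u_i\le C$ on discs exhausting $\R^2$. Then $\tilde u\to U$ in $C^2_{loc}$, where $-\Delta U_i=e^{U_{i'}}(1-\tau e^{U_i})$ and $\tau=\lim s^{-2}$. Moreover $U_i=-a_i\ln|x|+O(1)$ with $a_i=m(-\Delta U_i)>2$, and
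\begin{equation}\label{Pb}
a_1a_2-2a_1-2a_2=\frac\tau\pi\int e^{U_1+U_2}.
\end{equation}
\end{lemma}

\begin{proof}
In (b), Harnack's inequality shows that each component either converges or tends to $-\infty$. If only $\tilde u_i$ converged, its limit would be harmonic. Then $e^{U_i}$ would be a non-zero integrable subharmonic function on $\R^2$, which is impossible. So both components converge.

The limit is bounded above, and $0\le-\Delta U_i\in L^1\cap L^\infty$. As in \cite{ChenLi}, $U_i$ is then a constant plus
$$\frac1{2\pi}\int\ln\frac{1+|y|}{|x-y|}\,(-\Delta U_i)(y)\,dy .$$
Hence $U_i\ge-a_i\ln(1+|x|)-C$ and $U_i/\ln|x|\to-a_i$. Integrability of $e^{U_i}$ gives $a_i>2$, and the stated expansion follows. Identity \eqref{Pb} is proved like \eqref{Px}.

The same argument proves (a), because $e^{f_i+h}$ is subharmonic when $h$ is harmonic.
\end{proof}

\begin{theorem}\label{alt}
One of the following holds.
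\begin{itemize}
\item[(i)] Problem \eqref{sys}, \eqref{decay} has a solution with exponents $\beta$.
\item[(ii)] $\Theta(\beta)=\frac{k-1}k$ for an integer $k\ge1$. Along a subsequence there are points $z_1,\dots,z_k$ such that, with $a=\mu(\beta)/k$ and $\omega=e^{2\pi\sqrt{-1}/k}$,
$$|z_k|\to\infty,\qquad z_j/z_k\to\omega^j,\qquad u(z_j+\cdot)\to U^a\ \text{ in }C^2_{loc}.$$
For every $0<\theta<\min(a_1,a_2,2\beta_1,2\beta_2)$ and all large $n$,
\begin{equation}\label{envelope}
e^{u_1(x)}+e^{u_2(x)}\le C_\theta\sum_j\langle x-z_j\rangle^{-\theta}\quad\text{in }\R^2 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1: selection of the bubbles.} Let $M=\max_ie^{u_i/2}$ and start with $\Sigma=\{0\}$. If the maximum of $M(x)\dist(x,\Sigma)$ tends to infinity, let $z$ be a maximum point and let $s=1/M(z)$. Then $M\le2M(z)$ on the disc of radius $\frac12\dist(z,\Sigma)$ about $z$, so Lemma \ref{limits}(b) applies. Add $z$ to $\Sigma$ and repeat.

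If $(z',s')$ was chosen earlier, then $|z-z'|/s\to\infty$ by construction. Also $|z-z'|/s'\to\infty$, since otherwise $M(z)|z-z'|$ would be bounded. The bubbles are thus disjoint. Each has masses greater than $2$, so the process stops.

We obtain $\Sigma=\{0,z_1,\dots,z_k\}$ with $k\ge0$, together with scales $s_j\geq1$ and limit masses $a^j=(a_1^j,a_2^j)$. They satisfy
$$e^{u_i}\le C\dist(x,\Sigma)^{-2},\qquad d_j/s_j\to\infty,\quad\text{where }d_j=\dist(z_j,\Sigma\setminus\{z_j\}).$$
Fix $r_0>2\max|p_{is}|$. By \eqref{rep},
\begin{equation}\label{grad}
|\nabla u|\le C/\dist(x,\Sigma)\qquad\text{for }|x|\ge r_0 .
\end{equation}
On each circle used below, \eqref{grad} shows that $u_i$ differs by $O(1)$ from its mean $\bar u_i(t)$, where $t$ is the radius. If $B$ is the enclosed disc, then
\begin{equation}\label{slope}
t\,\bar u_i'(t)=2\,\#\{s:p_{is}\in B\}-m(\rho_i\mathbf 1_B).
\end{equation}

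{\it Step 2: if $k=0$, then (i) holds.} Here $e^{u_i}\le C|x|^{-2}$. If $u\to-\infty$ locally uniformly, then it does so uniformly, and $\int e^{u_1+u_2}\to0$ by \eqref{basic}. This contradicts \eqref{Px}. So $u$ converges to a solution with exponents $\beta_i'>1$. By \eqref{slope}, $t\bar u_i'\le-2-\delta$ for $t\ge L$, with $\delta>0$ and $L$ independent of $n$. No mass is lost at infinity, and $\beta'=\beta$. From now on $k\ge1$.

{\it Step 3: the necks.} For every $\varepsilon>0$, \eqref{slope} gives
\begin{equation}\label{neck}
e^{u_i}\le C_\varepsilon s_j^{-2}\big(1+|x-z_j|/s_j\big)^{-a_i^j+\varepsilon}\qquad\text{in }B_{d_j/2}(z_j).
\end{equation}
So the masses of this disc tend to $a^j$. A second use of \eqref{slope} yields
\begin{equation}\label{height}
u_i+2\ln d_j=-(a_i^j-2+o(1))\ln(d_j/s_j)\qquad\text{on }\partial B_{d_j/2}(z_j).
\end{equation}
In the variable $(x-z_j)/d_j$ the set $\Sigma$ has a finite limit set. By \eqref{height} and \eqref{grad}, $d_j^2e^{u_i}\to0$ locally uniformly away from it. In this variable the measures $\rho_i\,dx/2\pi$ therefore converge locally to sums of point masses.

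{\it Step 4: $d_j\ge c|z_j|$.} Suppose that $d_j/|z_j|\to0$. The limit set in Step 3 then has at least two points, and each of its points $q$ carries masses $m_1(q),m_2(q)>0$. Apply \eqref{PX} to $X=d_j\eta((x-z_j)/d_j)e$. Here $e\in\R^2$, and the cut-off function $\eta$ equals $1$ near $q$ and $0$ near the other points. The rescaled kernel is bounded, vanishes near the diagonal atoms, and tends to $0$ when one variable tends to infinity. The vortex term is $O(d_j/|z_j|)$. Hence
$$\sum_{q'\ne q}\big(m_1(q)m_2(q')+m_2(q)m_1(q')\big)\frac{q-q'}{|q-q'|^2}=0 .$$
This is impossible at an extreme point of the limit set.

{\it Step 5: the bubbles carry all the mass.} Let $R=\max|z_j|$, $q_j=\lim z_j/R$ and $\mathcal J=\{j:q_j\ne0\}$. The points $q_j$, $j\in\mathcal J$, are distinct by Step 4. In the variable $x/R$ the measures converge locally to $b\,\delta_0+\sum_{\mathcal J}a^j\delta_{q_j}$, with $b_1,b_2\geq0$. The argument of Step 4 now gives, in complex notation,
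\begin{equation}\label{balance}
\sum_{l\in\mathcal J\setminus\{j\}}\frac{a_1^ja_2^l+a_2^ja_1^l}{q_j-q_l}+\frac{a_1^j(b_2-2N_2)+a_2^j(b_1-2N_1)}{q_j}=0,\qquad j\in\mathcal J .
\end{equation}
Multiply by $q_j$ and sum. With $A=\sum_{\mathcal J}a^j$ we get
\begin{equation}\label{virial}
\Big(A_1A_2-\sum_{\mathcal J}a_1^ja_2^j\Big)+A_1(b_2-2N_2)+A_2(b_1-2N_1)=0 .
\end{equation}
The first bracket is non-negative, so $b_i\le2N_i$ for some $i$. By Lemma \ref{limits}(a), $u-f\to-\infty$ locally uniformly. Now \eqref{PX} with $X=\eta(x/R)x$, where $\eta$ is a cut-off function at $0$, gives $D(b)\ge0$. By \eqref{Dfact}, $b=0$. In particular $\mathcal J=\{1,\dots,k\}$, and \eqref{virial} becomes
\begin{equation}\label{DA}
D(A)=\sum_j\big(a_1^ja_2^j-2a_1^j-2a_2^j\big).
\end{equation}
By \eqref{Pb} and \eqref{Dfact}, $A_i-2N_i>2$. From \eqref{slope},
\begin{equation}\label{outer}
e^{u_i(x)}\le Ce^{\bar u_i(2R)}(|x|/R)^{-(A_i-2N_i)+o(1)}\qquad\text{for }|x|\ge2R .
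\end{equation}
Since $R^2e^{\bar u_i(2R)}\to0$, this region carries no mass in the limit. Thus $A=\mu(\beta)$.

{\it Step 6: the bubbles are equal.} Since $D(\mu)>0$, some term of \eqref{DA} is positive, say the first. By \eqref{Pb}, $s_1$ is bounded. By \eqref{height} and \eqref{grad},
$$(a_i^j-2+o(1))\ln(R/s_j)=(a_i^1-2+o(1))\ln R .$$
As $s_j\ge1$, this gives $a_i^j\ge a_i^1$. So every term of \eqref{DA} is positive, and every $s_j$ is bounded. The same relation now gives $a^j=a^1$, so $a^j=\mu/k=a$. By Lemma \ref{sym}, $u(z_j+\cdot)\to U^a$ after a bounded shift of $z_j$.

{\it Step 7: the polygon.} Equation \eqref{balance} now reads
\begin{equation}\label{gj}
g_j(q,\beta):=\sum_{l\ne j}\frac1{q_j-q_l}-\frac{k\Theta(\beta)}{2q_j}=0,\qquad j=1,\dots,k .
\end{equation}
For arbitrary distinct non-zero $q_j$ one has
\begin{equation}\label{gsum}
\sum_jq_jg_j(q,\beta)=\frac{k^2}2\Big(\frac{k-1}k-\Theta(\beta)\Big).
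\end{equation}
Hence $\Theta(\beta)=\frac{k-1}k$. Let $p(z)=\prod(z-q_j)$. The polynomial $zp''-(k-1)p'$ has degree less than $k$, and its value at $q_j$ is $2q_jp'(q_j)g_j$. So it vanishes identically, and $p=z^k-\mathrm{const}$. After relabelling, $q_j=\omega^jq_k$.

It remains to prove \eqref{envelope}. For $|x|\ge R/2$ it follows from \eqref{neck}, \eqref{grad} and \eqref{outer}. For $r_0\le t\le R/2$, \eqref{slope} and $b=0$ give
$$\bar u_i(t)\le\bar u_i(R/2)+o(\ln R)=-(a_i+o(1))\ln R .$$
By \eqref{basic} this upper bound extends to $B_{r_0}$.
\end{proof}

\section{An integral form of the degree}

For a compact perturbation of the identity with compact zero set, $\deg$ denotes the Leray--Schauder degree on a small neighbourhood of that set. We use the standard properties of the degree \cite{GD}. One of them is \emph{commutativity}: if $A,B$ are continuous maps between open subsets of Banach spaces and one of them is locally compact, then $I-AB$ and $I-BA$ have the same degree on corresponding isolated compact sets of zeros. Also, multiplying finitely many scalar equations by a matrix of positive determinant does not affect the degree. This covers changing the sign of an $\R^2$-valued equation and exchanging two such equations.

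We first recall the setting of \cite{HL}. Let
$$\sigma=(1+|x|^2)^{-\min(\beta_1,\beta_2,2)},\qquad \rho_0=2(1+|x|^2)^{-2},\qquad h=f+\mu\,\Gamma\rho_0 .$$
Here $m(\rho_0)=1$ and $\Gamma\rho_0=-\frac12\ln(1+|x|^2)$. Let $\mathcal D$ be the Hilbert space with squared norm $\int(|\nabla v|^2+\sigma v^2)$. By the Moser--Trudinger inequality quoted in \cite[Section 5]{HL}, $\int\sigma e^{v}$ is bounded on bounded subsets of $\mathcal D$. The solutions $u=h+v$ correspond to the fixed points of the compact map
$$T_\beta v=(-\Delta+\sigma)^{-1}\big[F(h+v)+\sigma v-\mu\rho_0\big],\qquad v\in\mathcal D^2 .$$

\noindent
{\bf Theorem C} \cite[Sections 2 and 5]{HL}. {\it Assume \eqref{range} and \eqref{nonres}. If $N\neq0$, the fixed points of $T_\beta$ form a bounded set, and $\deg(I-T_\beta)=-1$. If $N=0$, the same is true in the subspace of radial functions.}
\smallskip

The case $N=0$ rests on \cite{HYL}.

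Fix $0<\alpha<1$ with $2+5\alpha<2\min\beta_i$. Let $Y$ be the space of pairs $\rho$ with
$$\|\rho\|=\|\langle x\rangle^{3/2+\alpha}\rho\|_{L^4}<\infty .$$
It contains the functions bounded by $C\langle x\rangle^{-2-2\alpha}$. The operator $\Gamma$ is bounded from $Y$ to $C^{1,1/2}_{loc}$. H\"older's inequality, applied on $B_{|x|/2}(0)$, on $B_{|x|/2}(x)$ and on the rest of the plane, gives
\begin{equation}\label{pot}
\big|\Gamma\rho(x)+m(\rho)\ln|x|\big|+|x|\,\Big|\nabla\Gamma\rho(x)+m(\rho)\frac{x}{|x|^2}\Big|\le C|x|^{-\alpha}\|\rho\|,\qquad|x|\ge1 .
\end{equation}
On the subset $|m(\rho)-\mu|<\alpha$ of $Y\times\R^2$ define
$$\Phi_\beta(\rho,b)=\big(\rho-F(f+b+\Gamma\rho),\ m(\rho)-\mu\big).$$
By \eqref{pot} this is a $C^1$ compact perturbation of the identity. Its zeros correspond to the solutions of \eqref{sys}, \eqref{decay}.

\begin{lemma}\label{degPhi}
In both cases of Theorem C, $\deg\Phi_\beta=-1$. For $N=0$ the degree is taken among radial functions.
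\end{lemma}

\begin{proof}
Let $\bar v=m(\rho_0v)$ and $L_sv=-\Delta v+(1-s)\sigma v+s\bar v\rho_0$. By Poincar\'e's inequality $L_s:\mathcal D\to\mathcal D'$ is invertible for $0\le s\le1$. The maps
$$v\mapsto L_s^{-1}\big(-\Delta v-F(h+v)+\mu\rho_0\big)$$
all have the same zeros. They join $I-T_\beta$ to $I-BA$, where
$$Av=(F(h+v),\bar v),\qquad B(\rho,b)=b+L_1^{-1}(\rho-\mu\rho_0).$$
The map $A:\mathcal D^2\to Y\times\R^2$ is continuous and compact by the Moser--Trudinger inequality.

Testing with constants gives $\overline{B(\rho,b)}=b+m(\rho)-\mu$. Hence $B(\rho,b)=b+\kappa(\rho)+\Gamma(\rho-m(\rho)\rho_0)$, with $\kappa:Y\to\R^2$ continuous and affine. Thus
$$(I-AB)(\rho,b)=\Big(\rho-F\big(f+b+\kappa(\rho)+\Gamma\rho+(\mu-m(\rho))\Gamma\rho_0\big),\ \mu-m(\rho)\Big).$$
Deform the terms $\kappa(\rho)$ and $(\mu-m(\rho))\Gamma\rho_0$ linearly to zero. This only shifts the $b$-coordinate of the zeros. Changing the sign of the second equation then gives $\Phi_\beta$. The lemma follows from commutativity.
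\end{proof}

If $\mathcal L$ is linear and invertible and $I-\mathcal L$ is compact, we call its degree the \emph{sign} of $\mathcal L$. It equals $(-1)^\nu$, where $\nu$ is the total algebraic multiplicity of the negative eigenvalues of $\mathcal L$.

Let $U=U^a=c^*+\Gamma F(U)$, and assume $2+5\alpha<\min a_i$. Fix $Z(y)=\eta(y)y$, where $\eta\in C_c^\infty(B_1)$ is radial, non-negative and not identically zero. Since $U_1$ is radially decreasing,
\begin{equation}\label{kappa}
\int ZU_1=0,\qquad-\int\nabla U_1\otimes Z=\kappa_0I\quad\text{with }\kappa_0>0 .
\end{equation}
On $\mathcal X=Y\times\R^2\times\R^2$, near $x^*=(F(U),c^*,0)$, define
$$G(\rho,c,\xi)=\Big(\rho-F(c+\Gamma\rho)-(0,\xi\cdot Z),\ \ m(\rho)-a,\ \ \int Z\,\Gamma\rho_1\Big).$$

\begin{lemma}\label{border}
We have $G(x^*)=0$, and $DG(x^*)$ is invertible with sign $-1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{kappa}. Let $(\rho,c,\xi)$ be in the kernel of $DG(x^*)$. Then $m(\rho)=0$, so $\phi=c+\Gamma\rho$ is bounded and $\nabla\phi=O(|y|^{-1-\alpha})$. It satisfies
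$$-\Delta\phi-DF(U)\phi=(0,\xi\cdot Z).$$
The operator on the left is symmetric for the pairing $\int(\phi_1\psi_2+\phi_2\psi_1)$. Pairing with $\partial_lU$ and using \eqref{kappa} gives $\xi=0$. By Lemma \ref{nondeg}, $\phi=e\cdot\nabla U$ for some $e\in\R^2$, and $\int Z\phi_1=0$ gives $e=0$. So $DG(x^*)$ is injective, hence invertible.

This operator commutes with rotations, which act on $\rho$ and $\xi$ in the natural way. Non-trivial irreducible real representations of $SO(2)$ have dimension two, so the sign can be computed on the fixed subspace. There $\xi=0$ and $\rho$ is radial. The restricted operator is the derivative of the radial map $\Phi_{a/2}$, with $N=0$, at its only zero. By Lemma \ref{degPhi} its sign is $-1$.
\end{proof}

\section{Reduction to a planar vector field}

Fix the vortex points, an integer $k\ge2$, and $\beta^*$ satisfying \eqref{range} with $\Theta(\beta^*)=\frac{k-1}k$. Put $a^*=\mu(\beta^*)/k$. Condition \eqref{range} is equivalent to $\sum_i(N_i+1)/(\beta_i^*+N_i)<1$. It gives $2/a_1^*+2/a_2^*<1$, so $U=U^{a^*}$ exists. Choose $\alpha\in(0,1)$ with $2+5\alpha<\min_i\min(a_i^*,2\beta_i^*)$, and let $G$ and $x^*$ be as in Lemma \ref{border}.

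Let $\omega=e^{2\pi\sqrt{-1}/k}$. Take $r>0$ so small that the discs $B_{5r}(\omega^j)$ are disjoint and do not contain $0$. For $j<k$ let $\chi_j$ be a cut-off function supported in $B_{4r}(\omega^j)$ and equal to $1$ on $B_{3r}(\omega^j)$. Set $\chi_k=1-\sum_{j<k}\chi_j$. We write the centres $z=(z_1,\dots,z_k)$ as
$$z_j=\zeta q_j,\qquad q_k=1,\qquad q=(q_1,\dots,q_{k-1})\in\mathcal Q,\qquad R=|\zeta|\ge R_0 .$$
Here $\mathcal Q$ is a ball of radius at most $r$ about $q^*=(\omega,\dots,\omega^{k-1})$.

The other unknown is $\bx=(\rho^j,c^j,\xi_j)_{j=1}^k$, in a small ball $\mathcal B\subset\mathcal X^k$ about $\bx^*=(x^*,\dots,x^*)$. Set
\begin{gather*}
\rho=\sum_j\rho^j(\cdot-z_j),\qquad H^j(y)=f(z_j+y)+\sum_{l\ne j}\Gamma\rho^l(z_j-z_l+y),\\
b^j=c^j-H^j(0),\qquad\bar b=\frac1k\sum_jb^j,\\
u^j=c^j+\Gamma\rho^j+H^j-H^j(0)=(f+b^j+\Gamma\rho)(z_j+\cdot).
\end{gather*}
Let $\mathcal G_\beta(\bx,z)\in\mathcal X^k$ consist of the left sides of the following equations, for $j=1,\dots,k$:
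\begin{align}
\rho^j-\chi_j\Big(\frac{z_j+\cdot}\zeta\Big)F(u^j)-(0,\xi_j\cdot Z)&=0,\label{E1}\\
\frac{m(\rho)-\mu(\beta)}k-\frac{b^j-\bar b}{\ln R}&=0,\label{E2}\\
\int Z\,u_1^j&=0.\label{E3}
\end{align}
The equations \eqref{E2} say exactly that $m(\rho)=\mu$ and $b^j=\bar b$ for all $j$. At a zero of $\mathcal G_\beta$ the functions $u^j$ are therefore translates of the single function $u=f+\bar b+\Gamma\rho$. It satisfies \eqref{decay} and
\begin{equation}\label{proj}
-\Delta(u-f)=F(u)+\sum_j\big(0,\xi_j\cdot Z(\cdot-z_j)\big).
\end{equation}

\begin{lemma}\label{IFT}
For every sufficiently small $\mathcal B$ there are $R_0$ and a neighbourhood of $\beta^*$ for which $\mathcal G_\beta(\cdot,z)$ has exactly one zero $\bx(z,\beta)$ in $\overline{\mathcal B}$. This zero lies in $\mathcal B$ and is a $C^1$ function of $(z,\beta)$. The operator $D_\bx\mathcal G_\beta$ is invertible on $\mathcal B$ with sign $(-1)^k$. As $R\to\infty$, uniformly in the other parameters,
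\begin{equation}\label{xlim}
m(\rho^j)\to\mu(\beta)/k,\qquad\partial_q\bx\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We claim that, as $R\to\infty$, the $j$-th component of $\mathcal G_\beta$ converges to
\begin{equation}\label{Ginf}
G(\rho^j,c^j,\xi_j)+\big(0,\ a^*-\mu(\beta)/k,\ 0\big),
\end{equation}
uniformly and together with its first derivatives in $(\bx,q)$.

By \eqref{pot}, $H^j-H^j(0)$ and its first derivatives in $(\bx,q)$ tend to $0$ on bounded sets of $y$. For example, the $q$-derivative of a term of the sum is bounded by
$$CR\,\big|\nabla\Gamma\rho^l(z_j-z_l+y)-\nabla\Gamma\rho^l(z_j-z_l)\big|=O(R^{-\alpha}).$$
This proves the claim for \eqref{E3}, and for \eqref{E1} on bounded sets.

On the support of the cut-off in \eqref{E1}, $|z_j-z_l+y|$ is comparable to $R+|y|$ for $l\ne j$. Put $\tau=1+|y|/R$. The factor
$$e^{f_i(z_j+y)-f_i(z_j)}=\prod_s\Big|1+\frac y{z_j-p_{is}}\Big|^2$$
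and its $q$-derivative are $O(\tau^{2N_i})$. The remaining part of $H_i^j-H_i^j(0)$ equals $-\sum_{l\ne j}m(\rho_i^l)\ln\tau+O(1)$. Its $q$-derivative is $O(1)$, and its $\bx$-derivative is $O(1+\ln\tau)$. So on this support $e^{u_i^j}$ and its first derivatives in $(\bx,q)$ are bounded by
\begin{equation}\label{dom}
C\ln(2+|y|)\,\langle y\rangle^{-m(\rho_i^j)}\,\tau^{2N_i-\sum_{l\ne j}m(\rho_i^l)}\le C\langle y\rangle^{-2-2\alpha}.
\end{equation}
The last inequality holds because $1\le\tau\le C\langle y\rangle$ and, for small $\mathcal B$, both $m(\rho_i^j)$ and $m(\rho_i)-2N_i$ exceed $2+3\alpha$. Hence the tails in \eqref{E1} are uniformly small in $Y$, and the claim holds for \eqref{E1}. For bounded $R$ the same bounds control the $\zeta$-derivative. They show that $\mathcal G_\beta$ is $C^1$ in all variables and that $\bx-\mathcal G_\beta$ is compact.

Finally, \eqref{pot} gives
$$H^j(0)=\big(2N-m(\rho)+m(\rho^j)\big)\ln R+O(1),$$
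with a remainder bounded in $C^1$ with respect to $(\bx,q)$. The left side of \eqref{E2} is thus $m(\rho^j)-\mu/k+O(1/\ln R)$. This proves the claim.

By Lemma \ref{border}, the derivative $\mathcal L$ of the limit map at $\bx^*$ is invertible with sign $(-1)^k$. For small $\mathcal B$, large $R$ and $\beta$ near $\beta^*$, the map $\bx-\mathcal L^{-1}\mathcal G_\beta$ is a contraction of $\overline{\mathcal B}$ into $\mathcal B$. This gives the zero, its regularity and the sign. Since \eqref{Ginf} does not depend on $q$, it also gives \eqref{xlim}.
\end{proof}

By \eqref{kappa} we can fix $\delta>0$ such that the derivative of the map
\begin{equation}\label{centre}
x\mapsto\int Z(y)U_1(x+y)\,dy
\end{equation}
is within $\kappa_0/4$ of $-\kappa_0I$ on $B_{2\delta}$. We take $\mathcal B$ so small and $R_0$ so large that
\begin{equation}\label{close}
u_1^j(0)>U_1|_{\partial B_\delta},\qquad\|A_j-\kappa_0I\|<\frac{\kappa_0}2,\quad\text{where }A_j=-\int\nabla u_1^j\otimes Z .
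\end{equation}
At $\bx=\bx(z,\beta)$ define
$$P_j=A_j\xi_j=-\int(\xi_j\cdot Z)\nabla u_1^j\in\C .$$
By \eqref{proj}, $u$ solves \eqref{sys} exactly when all $P_j$ vanish.

\begin{lemma}\label{force}
Let $a=\mu(\beta)/k$, and let $g_j$ be as in \eqref{gj}. As $R\to\infty$,
$$\zeta\,\overline{P_j}\to4\pi a_1a_2\,g_j(q,\beta)\quad\text{in }C^1(\overline{\mathcal Q}),$$
uniformly in $\arg\zeta$ and $\beta$.
\end{lemma}

\begin{proof}
In the disc $|y|\le rR$ we have $-\Delta u^j=F(u^j)+(0,\xi_j\cdot Z)$. Multiply the $i$-th equation by $\nabla u^j_{i'}$, add and integrate. With $\nu$ the outer normal,
\begin{equation}\label{stress}
P_j=\int_{|y|=rR}\Big(\partial_\nu u_1^j\,\nabla u_2^j+\partial_\nu u_2^j\,\nabla u_1^j-(\nabla u_1^j\cdot\nabla u_2^j)\,\nu+W(u^j)\,\nu\Big)dS .
\end{equation}
By \eqref{dom} and \eqref{xlim}, the contribution of $W$ and its $q$-derivative are $O(R^{-1-2\alpha})$.

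On this circle \eqref{pot} and \eqref{xlim} give
$$\nabla u_i^j=\nabla\big(-a_i\ln|y|+\varphi_i\big)+o(R^{-1}),\qquad\varphi_i(y)=2N_i\ln|z_j+y|-a_i\sum_{l\ne j}\ln|z_j-z_l+y| .$$
The $q$-derivative of the remainder is also $o(R^{-1})$. For the terms containing $\partial_q\rho^l$ this follows from \eqref{xlim}. The other terms involve second derivatives of $f$ and of $\Gamma\rho^l$, $l\ne j$. By \eqref{E1}, $\Gamma\rho^l$ is harmonic within distance $rR$ of the points concerned, so \eqref{pot} may be differentiated once more there.

For the functions $-a_i\ln|y|+\varphi_i$, with $\varphi_i$ harmonic in the disc, the quadratic part of \eqref{stress} does not depend on the radius. Letting the radius tend to $0$, we find that it equals $-2\pi(a_1\nabla\varphi_2+a_2\nabla\varphi_1)(0)$. Since $\nabla\ln|z|=1/\bar z$, the lemma follows.
\end{proof}

The next fact is known; see \cite[Section 2]{LZ} for a different proof.

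\begin{lemma}\label{polygon}
For $\beta=\beta^*$, the holomorphic map $q\mapsto(g_1,\dots,g_{k-1})$ has a non-degenerate zero at $q^*$.
\end{lemma}

\begin{proof}
Let $p(z)=\prod_{j\le k}(z-q_j)$. Recall that $zp''-(k-1)p'$ takes the value $2q_jp'(q_j)g_j$ at $q_j$. At $q^*$ this polynomial is zero, so all $g_j$ vanish.

Let a dot denote the derivative along a vector in the kernel, so that $\dot g_j=0$ for $j<k$. By \eqref{gsum}, $\dot g_k=0$ too. Then $z\dot p''-(k-1)\dot p'$ has $k$ roots and must vanish. As $\deg\dot p\le k-1$, it follows that $\dot p$ is constant. Since $q_k=1$ is fixed, $\dot p(1)=0$. Hence $\dot p=0$ and $\dot q=0$.
\end{proof}

We now shrink $\mathcal Q$, then shrink the neighbourhood of $\beta^*$ and enlarge $R_0$. By Lemmas \ref{force} and \ref{polygon}, the equations $P_1=\dots=P_{k-1}=0$ have a unique solution $q(\zeta,\beta)$ in $\overline{\mathcal Q}$. It lies in $\mathcal Q$ and is of class $C^1$. Complex conjugation on $\C^{k-1}$ has determinant $(-1)^{k-1}$, so
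\begin{equation}\label{qsign}
\operatorname{sign}\det\nolimits_{\R}\partial_q(P_1,\dots,P_{k-1})=(-1)^{k-1}\quad\text{on }\mathcal Q .
\end{equation}
From now on $\mathcal B$, $\mathcal Q$ and $R_0$ are fixed. Let $V_\beta(\zeta)$ be the value of $P_k$ at $q(\zeta,\beta)$. It is continuous in $(\zeta,\beta)$ for $|\zeta|\ge R_0$, and each of its zeros gives a solution of \eqref{sys}, \eqref{decay}.

\begin{lemma}\label{gradient}
The field $V_\beta$ is the gradient of a single-valued $C^1$ function of $\zeta$, and
\begin{equation}\label{Vinf}
\lim_{|\zeta|\to\infty}\bar\zeta\,V_\beta(\zeta)=2\pi\mu_1\mu_2\Big(\frac{k-1}k-\Theta(\beta)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The limit follows from Lemma \ref{force} and \eqref{gsum}.

Let $u_\zeta=h+v_\zeta$ be the function in \eqref{proj} for $q=q(\zeta,\beta)$. Since $m(\rho)=\mu$,
$$v_\zeta=\bar b+\sum_j\big[\Gamma(\rho^j-m(\rho^j)\rho_0)\big](\cdot-z_j)+\sum_jm(\rho^j)\big[\Gamma\rho_0(\cdot-z_j)-\Gamma\rho_0\big].$$
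By \eqref{pot} and the $L^2$-boundedness of $\nabla^2\Gamma$, the map $\zeta\mapsto v_\zeta\in\mathcal D^2$ is $C^1$. The functional
$$\mathcal I(v)=\int\big(\nabla v_1\cdot\nabla v_2-W(h+v)+\rho_0(\mu_1v_2+\mu_2v_1)\big)$$
is $C^1$ on $\mathcal D^2$. Put $J(\zeta)=\mathcal I(v_\zeta)$, and let a dot denote the derivative in a direction $\dot\zeta$.

Only $\xi_k$ can be non-zero in \eqref{proj}, so
$$\dot J=\int(\xi_k\cdot Z(y))\,\dot u_{\zeta,1}(\zeta+y)\,dy .$$
By \eqref{E3}, $\int Z(y)u_{\zeta,1}(\zeta+y)\,dy=0$ for all $\zeta$. Differentiating this identity, we obtain
$$\dot J=-\int(\xi_k\cdot Z)\,\dot\zeta\cdot\nabla u_1^k=V_\beta(\zeta)\cdot\dot\zeta .\qedhere$$
\end{proof}

\section{Existence on the exceptional curves}

Our first lemma is a variant of the classical fact that an isolated critical point of a function of two variables has index at most one.

\begin{lemma}\label{plane}
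Let $J$ be a $C^1$ function on $\{|\zeta|\ge R_0\}$ with $\nabla J\ne0$ and $|\zeta||\nabla J(\zeta)|\to0$ at infinity. Then the winding number $w$ of $\nabla J$ along the circles $|\zeta|=R$ is at least $1$.
\end{lemma}

\begin{proof}
Choose a smooth field $X$ on $|\zeta|>R_0$ with $X\cdot\nabla J>0$. It also has winding number $w$. In the coordinate $\zeta'=1/\zeta$ it becomes $-\zeta'^2X(1/\zeta')$. After multiplication by a positive function that vanishes fast enough at $\zeta'=0$, this is a smooth field with an isolated zero of index $2-w$ at the origin.

Suppose that $w\le0$, so that the index is at least $2$. Then no closed orbit surrounds the origin. Bendixson's formula \cite[Chapter VII, \S9]{Ha} states that the index equals $1+\frac12(n_e-n_h)$, where $n_e$ and $n_h$ are the numbers of elliptic and hyperbolic sectors. So there is an elliptic sector. Hence there is a non-constant orbit $\zeta(t)$ with $|\zeta(t)|\to\infty$ both as $t\to+\infty$ and as $t\to-\infty$.

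The function $J$ increases strictly along this orbit. Every large circle meets the orbit at some $t<-1$ and at some $t>1$. The oscillation of $J$ on the circle is therefore at least $J(\zeta(1))-J(\zeta(-1))>0$. But this oscillation tends to $0$, because $|\zeta||\nabla J|\to0$.
\end{proof}

We keep the notation of Section 5. In the next two lemmas we assume:
\begin{equation}\label{H}
\text{problem \eqref{sys}, \eqref{decay} has no solution for }\beta=\beta^*.
\end{equation}
For $\bx\in\mathcal B$, $q\in\mathcal Q$ and $|\zeta|>R_0$ define
$$\Psi_\beta(\bx,z)=\big(\mathcal G_\beta(\bx,z),\ \xi_1,\dots,\xi_k\big)\in\mathcal X^k\times\C^k .$$
Each zero of $\Psi_\beta$ gives a solution $u$ of \eqref{sys}, \eqref{decay}.

\begin{lemma}\label{cover}
Assume \eqref{H}. If $\beta$ is close enough to $\beta^*$, every solution of \eqref{sys}, \eqref{decay} comes from exactly $k$ zeros of $\Psi_\beta$.
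\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of an arbitrary sequence of solutions with $\beta^n\to\beta^*$. By \eqref{H}, alternative (ii) of Theorem \ref{alt} holds, with the given $k$.

For large $n$ the set where $u_1>U_1|_{\partial B_\delta}$ lies in $\bigcup_jB_{2\delta}(z_j)$. By comparison with \eqref{centre}, the map $x\mapsto\int Z(y)u_1(x+y)\,dy$ has exactly one zero in each of these discs. That zero is $z_j+o(1)$, and we rename it $z_j$.

Consider a zero of $\Psi_{\beta^n}$ which gives $u$. By \eqref{E3} and \eqref{close}, each of its centres is one of the $z_j$. The condition $q\in\mathcal Q$ allows only the $k$ cyclic relabellings of $(z_1,\dots,z_k)$. For each relabelling the other unknowns are forced:
$$\rho^j=\big(\chi_j(\cdot/\zeta)F(u)\big)(z_j+\cdot),\qquad c^j=u(z_j)-\Gamma\rho^j(0),\qquad\xi_j=0 .$$

Conversely, these values satisfy \eqref{E1}--\eqref{E3}, by \eqref{rep}. Estimate \eqref{envelope} gives $|\rho^j|\le C\langle y\rangle^{-2-2\alpha}$. So $\rho^j\to F(U)$ in $Y$ and $c^j\to c^*$. Also $q\to q^*$ and $|\zeta|\to\infty$. For large $n$ all $k$ points therefore lie in the domain of $\Psi_{\beta^n}$.
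\end{proof}

\begin{lemma}\label{transfer}
Assume \eqref{H}, let $\beta$ be as in Lemma \ref{cover}, and suppose that $\Psi_\beta^{-1}(0)$ is compact. Then $\deg\Psi_\beta=k\deg\Phi_\beta$.
\end{lemma}

\begin{proof}
All maps below are considered near their compact zero sets.

{\it Step 1: removal of the auxiliary variables.} Exchange the equations \eqref{E3} with the equations $\xi_j=0$. Deform the terms $\xi_j\cdot Z$ in \eqref{E1} to zero, and remove the variables $\xi_j$ by the product property. Next use $b^j=c^j-H^j(0)$ as variables in place of $c^j$. This change is a shear, isotopic to the identity.

The equations \eqref{E2} are obtained from
$$b^j-b^k=0\quad(j<k),\qquad m(\rho)-\mu=0$$
by an invertible matrix $M(R)\otimes I_2$. It depends only on the real parameter $R$, and its determinant is $(\det M)^2>0$. So we may replace \eqref{E2} by these equations, and then remove the variables $b^j$ for $j<k$. Write $b=b^k$.

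Set
$$S_z\rho=\big((\chi_j(\cdot/z_k)\rho)(z_j+\cdot)\big)_j,\qquad\Pi_z(\rho^j)_j=\sum_j\rho^j(\cdot-z_j),$$
so that $\Pi_zS_z=I$. With $u=f+b+\Gamma\rho$, define
$$K(\rho,b,z)=(F(u),b',z'),\qquad b'=b-m(\rho)+\mu,\qquad z_j'=z_j-\int Z(y)u_1(z_j+y)\,dy .$$
We have shown that $\deg\Psi_\beta=\deg(I-K_0)$, where
$$K_0\big((\rho^j)_j,b,z\big)=\big(S_zF(u),b',z'\big),\qquad\rho=\Pi_z(\rho^j)_j .$$

{\it Step 2: commutativity.} Let $S$ and $\Pi$ act as $S_z$ and $\Pi_z$ on the first variable and leave $(b,z)$ unchanged. Both are continuous. Replace $S_z$ in $K_0$ by $S_{z+s(z'-z)}$, $0\le s\le1$. The fixed points do not change, since $z'=z$ at each of them. This joins $K_0$ to $SK\Pi$. By commutativity, and since $\Pi SK=K$,
$$\deg\Psi_\beta=\deg(I-K)\quad\text{near }\mathcal Z .$$
Here $\mathcal Z$ is the set of triples $(\rho,b,z)$ coming from zeros of $\Psi_\beta$. It is compact, and it is relatively open among the fixed points of $K$ because $S$ is continuous.

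{\it Step 3: counting the sheets.} We have
$$(I-K)(\rho,b,z)=\big(\Phi_\beta(\rho,b),\ z-z'\big).$$
On $\mathcal Z$ the $z$-derivative of $z-z'$ is block diagonal with $2\times2$ blocks $-A_j^T$. By \eqref{close} its determinant is positive. By Lemma \ref{cover}, the projection $\mathcal Z\to\Phi_\beta^{-1}(0)$ is onto and $k$-to-one. The implicit function theorem and compactness show that, near $\mathcal Z$, the set $\{z=z'\}$ is a $k$-sheeted covering of a neighbourhood of $\Phi_\beta^{-1}(0)$.

Choose a small regular value $e$ of $\Phi_\beta$ by the Sard--Smale theorem. Over each solution of $\Phi_\beta=e$ in this neighbourhood lie $k$ solutions of $I-K=(e,0)$. The derivative of $I-K$ at each of them is block triangular and has the same sign as $D\Phi_\beta$. Summing the signs proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
If there is a solution with all $p_{is}=0$, then \eqref{Px} gives $D(\mu)>0$, which is \eqref{range}.

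Conversely, let $\beta^*$ satisfy \eqref{range}, and fix the vortex points. By Theorem B we may assume that $\Theta(\beta^*)=\frac{k-1}k$ with $k\ge2$. Suppose that \eqref{H} holds. Then $V_{\beta^*}$ has no zero in $|\zeta|\ge R_0$. By Lemmas \ref{gradient} and \ref{plane}, its winding number $w$ along $|\zeta|=R_0$ satisfies $w\ge1$.

Take $\beta=\beta^*+(\varepsilon,\varepsilon)$ with $\varepsilon>0$ small. Then \eqref{range} and \eqref{nonres} hold, and Lemma \ref{cover} applies. By continuity, $V_\beta$ has no zero on $|\zeta|=R_0$ and has winding number $w$ there. By \eqref{Vinf}, $V_\beta$ is asymptotic at infinity to a non-zero multiple of $1/\bar\zeta$, which has winding number $1$. So the zero set of $V_\beta$ is a compact subset of $\{|\zeta|>R_0\}$, and
$$\deg V_\beta=1-w .$$

It follows that $\Psi_\beta^{-1}(0)$ is compact. We compute $\deg\Psi_\beta$ by eliminating first $\bx$ and then $q$. The first elimination contributes the sign $(-1)^k$, by Lemma \ref{IFT}. By \eqref{close}, $\xi_j$ can be deformed linearly to $P_j=A_j\xi_j$ without changing the zeros. The change of variables $z\mapsto(q,\zeta)$ is holomorphic, so it preserves orientation. The second elimination contributes $(-1)^{k-1}$, by \eqref{qsign}. Therefore
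$$\deg\Psi_\beta=(-1)^k(-1)^{k-1}(1-w)=w-1\ge0 .$$
On the other hand, Lemmas \ref{transfer} and \ref{degPhi} give $\deg\Psi_\beta=-k$. This contradiction shows that \eqref{H} is false.\qed

\medskip\noindent{\bf Proof of Theorem \ref{mainscalar}.}
Apply Theorem \ref{main} with the points $p_1,\dots,p_N$ in both equations and with $\beta_1=\beta_2=\beta$. Condition \eqref{range} becomes $\beta>N+2$. The difference $d=u_1-u_2$ is smooth and bounded, and $\Delta d=e^{u_1}-e^{u_2}$. Hence $\Delta(d^2)\ge2|\nabla d|^2$. A bounded subharmonic function on $\R^2$ is constant, so $d$ is constant, and the equation gives $d=0$. Thus $u_1$ solves \eqref{scalar}.\qed

\end{document}
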